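\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}

\title{Sharp Bounds for the Sum of Three or More\\ Largest Eigenvalues of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S_k(G)$ be the sum of the $k$ largest adjacency eigenvalues of a
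graph $G$ of order $n$. Huang and Wei recently proved the sharp bound
$S_2(G)\leq 8n/7-2$ and found the extremal graphs. We obtain the
optimal constant in the next case:
$S_3(G)<\frac{9+\sqrt5+2\sqrt{35}}{18}\,n-3$ for every graph, and this
is best possible up to $O(1/n)$. For large $n$, every maximizer of
$S_3$ is the join of a clique and a nearly balanced clique blow-up of
the $5$-cycle; there are at most two maximizers, and exactly one for
almost all $n$. For every $k\geq7$ we prove
$S_k(G)\leq\bigl(1+\frac{(k+1)(k-2)}{2(k+2)(k-1)}(\sqrt{k+2}-1)\bigr)n-k$.
This improves Mohar's bound and the bound given by projection
constants. It is sharp for $k=7$ and $k=23$, where equality holds
exactly for the balanced clique blow-ups of the Schl\"afli graph and
of the complement of the McLaughlin graph.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The eigenvalues of a real
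symmetric matrix $M$ are listed as
$\lambda_1(M)\geq\lambda_2(M)\geq\cdots$, and $S_k(M)$ is the sum of
the first $k$ of them. For a graph $G$ of order $n\geq k$ with
adjacency matrix $A(G)$, put $S_k(G)=S_k(A(G))$. Nikiforov
\cite{Nikiforov2006} showed that the limit
\[
 \tau_k=\lim_{n\to\infty}\frac1n\max_{|V(G)|=n}S_k(G)
\]
exists for each $k$. Mohar \cite{Mohar2009} proved
$S_k(G)\leq\frac12(1+\sqrt k)n$ and showed that the coefficient is
asymptotically correct as $k\to\infty$. Further constructions and
refinements can be found in \cite{Nikiforov2015,DasEtAl2019,SunMinDas2026}.

The case $k=2$ was settled recently. Ebrahimi B., Mohar, Nikiforov and
Ahmady \cite{EbrahimiEtAl2008} conjectured that $\tau_2=8/7$, and
Kumar, Liu, Monterde, Pragada and Tait \cite{KumarEtAl2026} proved it.
Huang and Wei \cite{HuangWei2026} then obtained $S_2(G)\leq8n/7-2$ and
identified the unique maximizer for each $n\geq5$. Paulin
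\cite{Paulin2026} described all limit points of
$(\lambda_1,\lambda_2)/n$ and of $(\lambda_2,\lambda_3)/n$. To our
knowledge, $\tau_k$ has not been determined for any $k\geq3$.

The strongest general estimate available to us comes from projection
constants. Der\k{e}gowska and Lewandowska \cite{DL2023} proved that an
$n\times n$ orthogonal projection $(q_{ij})$ of rank $k$ satisfies
$\sum|q_{ij}|\leq\frac{k+\sqrt{k+2}}{1+\sqrt{k+2}}n$. Sivashankar, Tang
and Wakhare \cite{STW2026} combined this with Ky Fan's principle to
bound individual eigenvalues. Their argument, applied to the top of the
spectrum of $A(G)+I$ with $\sum q_{ij}\leq n$, gives
\begin{equation}\label{eq:old}
 S_k(G)\leq\Bigl(1+\frac{k-1}{2(k+1)}\bigl(\sqrt{k+2}-1\bigr)\Bigr)n-k.
\end{equation}
For $k=3,7,23$, the coefficient is $1.3090\ldots$, $7/4$ and $17/6$,
respectively. Our first theorem replaces these three numbers by the
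optimal ones, and improves \eqref{eq:old} for every $k\geq7$.

A \emph{clique blow-up} of a graph replaces its vertices by disjoint
cliques and its edges by complete bipartite graphs. It is
\emph{balanced} if the cliques have equal sizes. Put
\[
 \beta_3=\frac{9+\sqrt5+2\sqrt{35}}{18}=1.281568\ldots,\qquad
 \beta_k=1+\frac{(k+1)(k-2)}{2(k+2)(k-1)}\bigl(\sqrt{k+2}-1\bigr)
 \quad(k\geq7).
\]

\begin{theorem}\label{thm:main}
Let $k=3$ or $k\geq7$. Every graph $G$ of order $n\geq k$ satisfies
\begin{equation}\label{eq:main}
 S_k(G)\leq\beta_kn-k.
\end{equation}
The coefficient is best possible for $k=3,7,23$, so that
\[
 \tau_3=\frac{9+\sqrt5+2\sqrt{35}}{18},\qquad
 \tau_7=\frac{47}{27},\qquad \tau_{23}=\frac{779}{275}.
\]
For $k=3$ the inequality is strict. For $k=7$ and $k=23$, equality
holds if and only if $G$ is a balanced clique blow-up of the Schl\"afli
graph or of the complement of the McLaughlin graph, respectively.
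\end{theorem}

For $k=3$ we also find the maximizers. Let $W(n,m)$ be the clique
blow-up of the wheel $K_1\vee C_5$ whose hub clique has $n-m$ vertices
and whose rim cliques have $\lfloor m/5\rfloor$ or $\lceil m/5\rceil$
vertices, the larger ones being consecutive on the rim. Set
\[
 s=\frac5{18}\Bigl(1+\frac5{\sqrt7}\Bigr)=0.802728\ldots,
\]
and write $sn=5l+y$ with $l\in\mathbb Z$ and $0\leq y<5$. In
\eqref{eq:kappa} and \eqref{eq:break} we define algebraic numbers
$\kappa_0\approx0.6626$, $e_m$ and $y_i$. Here
$e_m\approx0,\,0.6926,\,0.9079$ for $m\equiv0,\pm1,\pm2\pmod5$, and
\[
 (y_1,\ldots,y_5)\approx(1.0227,\ 1.6624,\ 2.5,\ 3.3376,\ 3.9773).
\]
Let $m_n=5l+|\{1\leq i\leq5:y_i\leq y\}|$.

\begin{theorem}\label{thm:wheel}
We have
\begin{equation}\label{eq:expansion}
 \max_{|V(G)|=n}S_3(G)
 =\beta_3n-3-\frac{\kappa_0(m_n-sn)^2+e_{m_n}}{n}+O(n^{-2}).
\end{equation}
Moreover, there is a constant $C$ such that the following holds for all
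sufficiently large $n$. If $|y-y_i|>C/n$ for every $i$, then
$W(n,m_n)$ is the unique maximizer of $S_3$. If $|y-y_i|\leq C/n$, then
every maximizer is $W(n,5l+i-1)$ or $W(n,5l+i)$.
\end{theorem}

Since $s$ is irrational, the second alternative occurs only for a set
of orders of density zero. We do not treat $k=4,5,6$, and we do not
claim that \eqref{eq:main} is sharp for $k\notin\{3,7,23\}$. Unlike
Theorem~\ref{thm:main}, Theorem~\ref{thm:wheel} uses compactness, and
we have no explicit threshold for $n$.

The proof regards the rows of the matrix of top eigenvectors as a
probability measure on $\R^k$ and bounds the positive part of an inner
product by a quartic polynomial. Quartic majorants of $|x|$ and
positive definite kernels were used in this way for projection
constants in \cite{KTJ1994,DL2023,STW2026}; see also
\cite{BukhCox2020}. Our extremal graphs come from the equiangular line
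systems that give sharp examples for single eigenvalues
\cite{Linz2023,STW2026}. The additional difficulty for $S_k$ is that
the Perron vector singles out an axis, and the optimal measures are no
longer equiangular. We therefore use an asymmetric majorant and retain
the cubic and quartic terms along that axis. For $k=3$ the optimal
vectors also have two different lengths, and we need a corrected kernel
together with a global bound on its second variation.

Section~\ref{sec:basic} contains the reduction to measures, the
majorant, and the optimization over blow-ups of the wheel.
Section~\ref{sec:technical} proves the inequalities for measures, first
for $k\geq7$ and then for $k=3$, and deduces both theorems.

\section{Basic results and variational tools}
\label{sec:basic}

Write a vector $\bv\in\R^k=\R\times\R^{k-1}$ as
\[
 \bv=(f,\by)=r\bu,\qquad r=|\bv|,\qquad \bu=(z,\bw),\qquad|\bu|=1,
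\]
with $\bu=(1,\mathbf0)$ if $\bv=\mathbf0$. Thus $f=rz$. Expectation
with respect to a probability measure $\mu$ on $\R^k$ is denoted by
$\E$. Primes refer to an independent copy of $\bv$, and
$x=\bu\cdot\bu'$. We call $\mu$ \emph{admissible} if
\[
 \E\,\bv\bv^\T=I_k,\qquad \E\,\by=\mathbf0,\qquad
 f\geq0\ \text{almost surely}.
\]
In that case $0\leq z\leq1$, $\E f^2=1$ and $\E r^2=k$. With
$x_+=\max\{x,0\}$, define
\[
 \Phi(\mu)=\E(\bv\cdot\bv')_+=\E\,rr'x_+.
\]
For a graph $G$, let $B(G)=A(G)+I$. The first lemma contains the
$k$-dimensional form of the adjacency rule in
\cite{KumarEtAl2026,HuangWei2026}.

\begin{lemma}\label{lem:reduction}
Let $G$ maximize $S_k$ among graphs of order $n\geq k$, and put
$B=B(G)$. There are $\bv_1,\ldots,\bv_n\in\R^k$ whose empirical measure
$\mu$ is admissible, and a symmetric matrix $\Lambda_G$, such that
\[
 S_k(G)+k=n\Phi(\mu)=n\tr\Lambda_G,\qquad
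 \frac1n\sum_jB_{ij}\bv_j=\Lambda_G\bv_i\quad(1\leq i\leq n).
\]
Moreover, $B_{ij}=1$ if $\bv_i\cdot\bv_j>0$, and $B_{ij}=0$ if
$\bv_i\cdot\bv_j<0$.
\end{lemma}

\begin{proof}
Take orthonormal eigenvectors for the $k$ largest eigenvalues of $B$ as
the columns of a matrix, and let $\bv_i/\sqrt n$ be its rows. Then
$\E\,\bv\bv^\T=I$, the eigenvalue equations hold with
$\Lambda_G=\frac1n\diag(\lambda_1(B),\ldots,\lambda_k(B))$, and
\begin{equation}\label{eq:fan}
 S_k(G)+k=\frac1n\sum_{i,j}B_{ij}\,\bv_i\cdot\bv_j\leq n\Phi(\mu).
\end{equation}
Conversely, given any $n$ vectors with $\E\,\bv\bv^\T=I$, join two of
them when their inner product is positive. By Ky Fan's principle
\cite{Fan1949}, the resulting graph $G'$ has $S_k(G')+k\geq n\Phi$.
Hence equality holds in \eqref{eq:fan}, which gives the last assertion,
and no change of signs of the $\bv_i$ increases $\Phi$.

Since $2\Phi=\E|\bv\cdot\bv'|+|\E\bv|^2$, the vector
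$\mathbf m=\sum_i\bv_i$ satisfies $|\mathbf m-2\bv_i|\leq|\mathbf m|$,
that is, $\mathbf m\cdot\bv_i\geq|\bv_i|^2$ for all $i$. A rotation
taking $\mathbf m$ to the positive first axis makes $\mu$ admissible
and conjugates $\Lambda_G$.
\end{proof}

The coordinates of $\bv$ are orthonormal in $L^2(\mu)$ when $\mu$ is
admissible. Bessel's inequality therefore gives, for every
$F\in L^2(\mu)$,
\begin{equation}\label{eq:bessel}
 |\E\,F\bv|^2\leq\E F^2.
\end{equation}
We also use the monic Gegenbauer polynomials
\[
 g_3(x)=x^3-\frac{3x}{k+2},\qquad
 g_4(x)=x^4-\frac{6x^2}{k+4}+\frac{3}{(k+2)(k+4)}.
\]
They have two standard properties \cite{Schoenberg1942,DGS1977}. First,
$g_j(\bu\cdot\bu')$ is a positive semidefinite kernel on the unit
sphere of $\R^k$. Second, its average over all $\bu'$ with a given
first coordinate $z'$ is $g_j(z)g_j(z')/g_j(1)$; we call this the
\emph{product formula}.

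Given $-1<b<0<a<1$, define the polynomial $P$ and the numbers
$c_0,\ldots,c_4$ by
\begin{equation}\label{eq:P}
\begin{aligned}
 P(x)&=x+\frac{(x-a)^2(1-x)}{(a-b)^2(1-b)}\bigl(\eta(x-b)-b\bigr),
 \qquad \eta=-b\Bigl(\frac2{a-b}+\frac1{1-b}\Bigr)-1,\\
 P(x)&=c_0+c_1x+c_2x^2-c_3g_3(x)-c_4g_4(x).
\end{aligned}
\end{equation}
The choice of $\eta$ ensures that $P(b)=P'(b)=0$.

\begin{lemma}\label{lem:majorant}
Suppose that $c_3,c_4>0$ and $c_1<1/2$. Then $P(x)\geq x_+$ on
$[-1,1]$, with equality exactly at $b,a,1$. If also $c_2\geq0$, then
every admissible $\mu$ satisfies
\begin{equation}\label{eq:basic}
 \Phi(\mu)\leq\E\,rr'P(x)\leq
 c_0(\E r)^2+c_1(\E f)^2+c_2
 -\sum_{j=3}^4\frac{c_j}{g_j(1)}\bigl(\E\,rg_j(z)\bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
As $c_4>0$, we have $\eta>0$. Hence $P(x)\geq x$ on $[b,1]$, with
equality only at $a$ and $1$. The quadratic $P(x)/(x-b)^2$ is concave.
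It is positive at $\pm1$, because $P(1)=1$ and
$P(-1)=1-2c_1+2c_3g_3(1)>0$. Thus $P>0$ on $[-1,1]\setminus\{b\}$,
and the first assertion follows.

For \eqref{eq:basic}, note that $\E\,rr'x=(\E f)^2$, and that
$\E\,rr'x^2=\|\E\,\bu\bv^\T\|_F^2\leq1$ by \eqref{eq:bessel}. The
Cauchy--Schwarz inequality for the kernel $g_j$, used with the point
$(1,\mathbf0)$, gives $(\E\,rg_j(z))^2\leq g_j(1)\,\E\,rr'g_j(x)$.
\end{proof}

In both applications we put $t=\sqrt{k+2}$, choose a number
$z_0\in(0,1)$, and take
\begin{equation}\label{eq:nodes}
 a=z_0^2+\frac{1-z_0^2}{t+1},\qquad b=z_0^2-\frac{1-z_0^2}{t-1}.
\end{equation}

We turn to the wheel $W=K_1\vee C_5$, with hub $0$ and rim
$1,\ldots,5$. For a positive probability vector
$\mathbf p=(p_0,\ldots,p_5)$, let
$M(\mathbf p)=(\sqrt{p_ip_j}\,B(W)_{ij})$. If each rim vertex has
weight $\varsigma/5$, the eigenvalues of $M(\mathbf p)$ are
\begin{equation}\label{eq:spectrum}
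 \frac12-\frac\varsigma5\pm\frac1{10}\sqrt{25+20\varsigma-36\varsigma^2},
 \qquad \frac{(1\pm\sqrt5)\varsigma}{10}\quad\text{(twice each)}.
\end{equation}
In particular, $M(\mathbf p)$ has three positive and three negative
eigenvalues for every $\mathbf p$. A clique blow-up $G$ of $W$ with
part sizes $n\mathbf p$ thus has $S_3(G)+3=nS_3(M(\mathbf p))$. The sum
of the positive numbers in \eqref{eq:spectrum} is
\[
 \frac12+\frac{\varsigma}{\sqrt5}
 +\frac1{10}\sqrt{\frac{250}9-\Bigl(6\varsigma-\frac53\Bigr)^2}.
\]
By Cauchy--Schwarz its maximum is $\beta_3$, attained at $\varsigma=s$.

Let $\mathbf p^\star$ be the corresponding weight vector, and denote
the numbers \eqref{eq:spectrum} at $\varsigma=s$ by
$\alpha_1,-\theta_1,\alpha_2,-\theta_2$, in this order. Put
$\Lambda=\diag(\alpha_1,\alpha_2,\alpha_2)$, and define positive
numbers $f_0,r_1,r_0$ by
\[
 \frac{r_1}{f_0}=1+\frac{2s}{5\alpha_1},\qquad
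 sf_0^2+(1-s)r_1^2=1,\qquad r_0^2=f_0^2+\frac2s.
\]
Throughout, a decimal following $\approx$ approximates an explicitly
defined algebraic number to within one unit of its last digit. We have
\[
 \alpha_1\approx0.7620314,\quad \alpha_2\approx0.2597684,\quad
 f_0\approx0.9123881,\quad r_1\approx1.2968341,\quad r_0\approx1.8231716.
\]
Let $\nu$ be the measure with mass $p_j^\star$ at $\bq_j$, where
\[
 \bq_0=(r_1,0,0),\qquad
 \bq_j=\Bigl(f_0,\sqrt{\tfrac2s}\cos\tfrac{2\pi j}5,
 \sqrt{\tfrac2s}\sin\tfrac{2\pi j}5\Bigr)\quad(1\leq j\leq5).
\]

\begin{lemma}\label{lem:nu}
The measure $\nu$ is admissible and $\Phi(\nu)=\beta_3$. The inner
product $\bq_i\cdot\bq_j$ is positive if $B(W)_{ij}=1$ and negative
otherwise. For $0\leq i\leq5$,
\begin{equation}\label{eq:stationary}
 \sum_jB(W)_{ij}\,p_j^\star\bq_j=\Lambda\bq_i,\qquad
 \bq_i^\T\Lambda\bq_i=\beta_3.
\end{equation}
\end{lemma}

\begin{proof}
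The matrix with rows $\sqrt{p_j^\star}\,\bq_j$ has orthonormal columns,
and these are eigenvectors of $M(\mathbf p^\star)$ for
$\alpha_1,\alpha_2,\alpha_2$. This gives admissibility and the first
equation. The sign pattern follows from
$f_0^2<\frac2s\cos\frac\pi5$, and hence $\Phi(\nu)=\tr\Lambda=\beta_3$.

The matrix $M(\mathbf p)$ is similar to $M(\mathbf p^\star)(I+E)$, where
$E=\diag(p_j/p_j^\star-1)$. Express $E$ in an orthonormal eigenbasis of
$M(\mathbf p^\star)$, with eigenvalues $\lambda_1\geq\cdots\geq\lambda_6$.
Since $\lambda_3>\lambda_4$, perturbation theory gives
\begin{equation}\label{eq:perturb}
 S_3(M(\mathbf p))=\beta_3+\sum_j(p_j-p_j^\star)\,\bq_j^\T\Lambda\bq_j
 +\sum_{i\leq3<j}\frac{\lambda_i\lambda_j}{\lambda_i-\lambda_j}|E_{ij}|^2
 +O(\|E\|^3).
\end{equation}
Because $s$ is an interior maximum, $\bq_j^\T\Lambda\bq_j$ has the same
value on the hub as on the rim. Its mean is $\tr\Lambda=\beta_3$.
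\end{proof}

The quadratic term in \eqref{eq:perturb} determines the best integer
part sizes. Put $\varrho=sf_0^2$ and
$[\alpha,\theta]=\alpha\theta/(\alpha+\theta)$, and define
\begin{equation}\label{eq:kappa}
\begin{gathered}
 \kappa_0=\frac{\varrho(1-\varrho)[\alpha_1,\theta_1]}{s^2(1-s)^2}
 \approx0.6626,\qquad
 \kappa_1=\frac{2(1-\varrho)[\alpha_2,\theta_1]+2[\alpha_2,\theta_2]}{s^2}
 \approx0.2877,\\
 \kappa_2=\frac{2\varrho[\alpha_1,\theta_2]+2[\alpha_2,\theta_2]}{s^2}
 \approx0.4049,
\end{gathered}
\end{equation}
\begin{equation}\label{eq:break}
 e_m=\begin{cases}
 0,&m\equiv0\pmod5,\\
 \kappa_1+\kappa_2,&m\equiv\pm1\pmod5,\\
 \frac{3+\sqrt5}2\kappa_1+\frac{3-\sqrt5}2\kappa_2,&m\equiv\pm2\pmod5,
 \end{cases}
 \qquad y_i=i-\frac12+\frac{e_i-e_{i-1}}{2\kappa_0}.
\end{equation}

\begin{proposition}\label{prop:integer}
There is a neighborhood of $\mathbf p^\star$ such that
Theorem~\ref{thm:wheel} holds when $G$ is restricted to clique blow-ups
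of $W$ whose part proportions lie in this neighborhood.
\end{proposition}

\begin{proof}
Let the part sizes be $n_0,\ldots,n_5$. Put $m=n-n_0$ and
$\widehat n_h=\sum_{j=1}^5n_j\exp(2\pi\mathrm ihj/5)$. In
\eqref{eq:perturb}, use the Fourier modes $\pm1$ and $\pm2$ of the rim
as eigenvectors for $\alpha_2$ and $-\theta_2$. The eigenvectors for
$\alpha_1$ and $-\theta_1$ are constant on the rim, where they have
squared norms $\varrho$ and $1-\varrho$. The linear term vanishes, and
we obtain
\[
 S_3(G)=\beta_3n-3-\frac qn+O\Bigl(\frac{q^{3/2}}{n^2}\Bigr),\qquad
 q=\kappa_0(m-sn)^2+\kappa_1|\widehat n_1|^2+\kappa_2|\widehat n_2|^2.
\]
Here $q$ is a positive definite form in the deviations
$n_j-np_j^\star$, $1\leq j\leq5$. In a small enough neighborhood, a
maximizer therefore has $q=O(1)$ and minimizes $q$ up to $O(1/n)$.

Fix $m$. For $W(n,m)$, the last two terms of $q$ add up to $e_m<0.91$.
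If the rim sizes differ by at most one but the larger ones are not
consecutive, they add up to
$\frac{3-\sqrt5}2\kappa_1+\frac{3+\sqrt5}2\kappa_2>1.16$. If two rim
sizes differ by at least two, then
$|\widehat n_1|^2+|\widehat n_2|^2=\frac52\sum_{j=1}^5(n_j-m/5)^2\geq5$,
so they add up to more than $1.4$. Hence, for large $n$, a maximizer
is some $W(n,m)$.

Finally, the values of $\kappa_0(m-sn)^2+e_m$ at $m=5l+i$ and
$m=5l+i-1$ differ by $2\kappa_0(y_i-y)$. The sequence
$(y_i)_{i\in\mathbb Z}$ is strictly increasing, with $y_0<0$ and
$y_6>5$. The assertion follows.
\end{proof}

\section{Technical estimates and proofs of the main theorems}
\label{sec:technical}

By Lemma~\ref{lem:reduction}, the bound \eqref{eq:main} will follow from
$\Phi\leq\beta_k$. We start with $k\geq7$, where \eqref{eq:basic} is
already strong enough.

\begin{proposition}\label{prop:large}
Let $k\geq7$ and $z_0=1/\sqrt k$, and define $a,b$ by
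\eqref{eq:nodes}. Every admissible measure $\mu$ on $\R^k$ satisfies
$\Phi(\mu)\leq\beta_k$. If equality holds, then $f=1$, $r=\sqrt k$ and
$x\in\{1,a,b\}$ almost surely.
\end{proposition}

\begin{proof}
Put $T=t(k-1)$, so that $18\leq T<k^{3/2}$. Substitution in
\eqref{eq:P} gives $\eta=(t^2-t-4)/T$ and
\[
\begin{gathered}
 c_3=\frac{k^2(k+1)(t-1)(t^4+t^3-7t^2+t+16)}{2T^4},\qquad
 c_4=\frac{k^3(k+1)^2(t-1)(t^2-t-4)}{4T^4},\\
 P(0)=\frac{(T+2)^2(T-2)(k-2)}{4T^4}.
\end{gathered}
\]
In particular, $c_3,c_4>0$ and $P(0)<1/2$. Let
$\gamma_j=-2\sqrt k\,c_jg_j(z_0)/g_j(1)$, and put
$V=\gamma_3g_3+\gamma_4g_4$ and $\rho=-\frac12\sqrt k\,V(z_0)$.
Explicitly,
\begin{equation}\label{eq:gamma}
\begin{gathered}
 \gamma_3=\frac{4c_3}k,\qquad \gamma_4=\frac{4(k+4)c_4}{k^{3/2}(k+1)},\qquad
 \rho=\frac{(k-1)(\gamma_3+z_0\gamma_4)}{k(k+2)},\\
 V'(z_0)=\frac{6\gamma_3}{k(k+2)}-\frac{8(k-2)z_0\gamma_4}{k(k+4)}.
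\end{gathered}
\end{equation}

We first prove two identities. Let $X$ be the inner product of two
independent uniform unit vectors in $\R^{k-1}$. Its first four moments
are $0$, $\frac1{k-1}$, $0$, $\frac3{k^2-1}$. They agree with those of
the distribution
\begin{equation}\label{eq:quadrature}
\renewcommand{\arraystretch}{1.3}
 \begin{array}{c|ccc}
 \text{value}&1&\frac1{t+1}&-\frac1{t-1}\\ \hline
 \text{mass}&\frac1N&1-d-\frac1N&d
 \end{array}
 \qquad N=\frac{(k-1)(k+2)}2,\quad d=\frac{(t-1)^3(t+2)}{2t^2(k-1)}.
\end{equation}
Evaluate $\E P(z^2+(1-z^2)X)$ once by the product formula and once by
\eqref{eq:quadrature}, using the tangency of $P$ to $x_+$ at $a$ and
$b$. This yields
\[
 c_0+c_1z^2+c_2\Bigl(z^4+\frac{(1-z^2)^2}{k-1}\Bigr)
 -\sum_{j=3}^4\frac{c_jg_j(z)^2}{g_j(1)}
 =z^2+d\Bigl(\frac{1-z^2}{t-1}-z^2\Bigr)+O\bigl((z-z_0)^2\bigr).
\]
Comparing values and derivatives at $z_0$, we get
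\begin{equation}\label{eq:identities}
 kc_0+c_1+c_2-\rho=\beta_k,\qquad
 c_1+\tfrac12V'(z_0)=\frac12-\frac1T\geq\frac49.
\end{equation}

Next we show that
\begin{equation}\label{eq:estimates}
 \gamma_3+\gamma_4\leq\tfrac15,\qquad
 kc_0-\rho-\tfrac12V'(z_0)\geq kc_0-\frac{\gamma_3}k\geq0.555.
\end{equation}
The middle inequality is immediate from \eqref{eq:gamma}. For $k=7$,
the other two follow from $\gamma_3\approx0.1366$,
$\gamma_4\approx0.0621$ and $7c_0\approx0.5778$. Let $k\geq8$. Then
\[
 kT-(t-1)(t^4+t^3-7t^2+t+16)=3t^3-8t^2-9t+16>0
\]
and $(t-1)(t^2-t-4)<(t-2)(k-1)$. Consequently,
\[
 \gamma_3\leq\frac{2k^2(k+1)}{T^3}<0.1063,\qquad
 \gamma_4\leq\frac{t-2}{t^3}\cdot\frac{k(k+1)(k+4)}{(k-1)^3}
 \leq\frac1{27}\cdot\frac{864}{343}<0.0933.
\]
Also $c_0>P(0)$, where $kP(0)>0.58$ for $k=8$ and
$kP(0)\geq k(k-2)/(4T)>0.59$ for $k\geq9$. This proves
\eqref{eq:estimates}.

It follows from \eqref{eq:gamma} that $\rho\leq2/105$ and
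$-\frac85k^{-3/2}\leq V'(z_0)\leq\frac2{105}$. Hence $0.43<c_1<1/2$ by
\eqref{eq:identities}, and $P\geq x_+$. Moreover,
$2c_2\geq P(1)+P(-1)-2P(0)>0$, so \eqref{eq:basic} applies.

Suppose now that $\Phi(\mu)\geq\beta_k$. Write $\E f=1-\varepsilon_1$
and $z_0\E r=1-\varepsilon_2$. Then $0\leq\varepsilon_i\leq1$ and
\[
 2\varepsilon_1=\E(f-1)^2,\qquad 2\varepsilon_2=\E(z_0r-1)^2.
\]
Dropping the last sum in \eqref{eq:basic} gives
$c_1\varepsilon_1(2-\varepsilon_1)+kc_0\varepsilon_2(2-\varepsilon_2)\leq\rho$.
Thus $\varepsilon_1,\varepsilon_2<0.05$, and then
$c_1\varepsilon_1<0.01$ and $kc_0\varepsilon_2<0.01$.

If instead we bound each square in that sum below by its tangent at
$\sqrt k\,g_j(z_0)$, we obtain
\[
 \Phi(\mu)-\beta_k\leq-c_1\varepsilon_1(2-\varepsilon_1)
 -kc_0\varepsilon_2(2-\varepsilon_2)+\E\,rV(z)+2\rho.
\]
For $0\leq z\leq1$,
\[
 \frac{V(z)-V(z_0)-V'(z_0)(z-z_0)}{(z-z_0)^2}
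 =\gamma_3(z+2z_0)+\gamma_4\Bigl(z^2+2z_0z+\frac3k-\frac6{k+4}\Bigr),
\]
and this is at most $(1+2z_0)/5<0.352$. Therefore
\[
 \E\,rV(z)+2\rho\leq2\rho\varepsilon_2
 +V'(z_0)(\varepsilon_2-\varepsilon_1)+0.352\,\E\,r(z-z_0)^2.
\]
With $a_1=0.439$ and $a_2=0.55$, equations \eqref{eq:identities} and
\eqref{eq:estimates} now give
\[
 \Phi(\mu)-\beta_k\leq0.352\,\E\,r(z-z_0)^2-\E Y,\qquad
 Y=a_1(f-1)^2+a_2(z_0r-1)^2.
\]
Put $J=\sqrt{(a_1z^2+a_2z_0^2)(a_1+a_2)}$. Since $z\leq1$ and
$z_0\leq1/\sqrt7$, the AM--GM inequality yields
\[
 Y\geq2r(J-a_1z-a_2z_0)
 =\frac{2a_1a_2\,r(z-z_0)^2}{J+a_1z+a_2z_0}\geq0.354\,r(z-z_0)^2.
\]
Hence $\E Y=0$ and $\Phi(\mu)=\beta_k$. Equality then holds in
\eqref{eq:basic}, so $x\in\{1,a,b\}$ almost surely.
\end{proof}

For the next three lemmas and Proposition~\ref{prop:three}, let $k=3$
and $z_0=f_0/r_0\approx0.5004400$. The nodes \eqref{eq:nodes} are the
cosines between distinct rim vectors of $\nu$, namely
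$a\approx0.4820669$ and $b\approx-0.3559663$. From \eqref{eq:P},
\[
 (c_0,c_1,c_2,c_3,c_4)\approx
 (0.106685,\ 0.419221,\ 0.574820,\ 0.184582,\ 0.117659).
\]
Lemma~\ref{lem:majorant} applies. However, $P$ is not tight on $\nu$,
because the cosine between the hub and the rim is $z_0\neq a$. To
correct this, let $\ell(x)=\ell_1x-\ell_0$ be the tangent to $P(x)-x$
at $z_0$. Then $\ell_1\approx0.0085712$ and $\ell_0\approx0.0042093$.
Define
\[
 \omega=\frac{z-z_0}{1-z_0},\qquad \chi=z\omega^2,\qquad
 K(\bv,\bv')=rr'\bigl(P(x)-(\chi-\chi')^2\ell(x)\bigr),
\]
where $\chi'$ means $\chi$ evaluated at $z'$.

\begin{lemma}\label{lem:kernel}
If $f,f'\geq0$, then $K(\bv,\bv')\geq(\bv\cdot\bv')_+$. Equality holds
when $\bv,\bv'\in\{\bq_0,\ldots,\bq_5\}$.
\end{lemma}

\begin{proof}
The equality statement follows because $\chi=0$ on the rim and $\chi=1$
at the hub. For the inequality we may assume that $\ell(x)>0$. Then
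$x>0$, and we must show that $P(x)-x\geq(\chi-\chi')^2\ell(x)$.
We have
\[
 \frac{P(x)-x-\ell(x)}{(x-z_0)^2}\approx0.4025-0.3023x-0.1177x^2,
\]
which is positive on $[0,0.9]$. As $0\leq\chi\leq1$, this settles
$x\leq0.9$.

For $x\geq0.9$, formula \eqref{eq:P} gives $P(x)-x\geq0.09(1-x)$. Now
$|d\chi/dz|$ is at most $2.3$ on $[0,0.8]$ and at most $5.01$ on
$[0.8,1]$. So $\chi$ is $3.01$-Lipschitz as a function of $\arccos z$.
Since $(\arccos x)^2\leq2.04(1-x)$ in this range,
\[
 (\chi-\chi')^2\ell(x)\leq3.01^2\cdot2.04\cdot0.0044\,(1-x)
 \leq0.09(1-x).\qedhere
\]
\end{proof}

We expand $\E K$ around $\nu$. Write $\delta[F]=\E F-\E_\nu F$, and put
\[
 D(\bv)=\beta_3+\bv^\T\Lambda\bv-2\sum_jp_j^\star K(\bv,\bq_j),\qquad
 Q(\mu)=\iint K\,d(\mu-\nu)\,d(\mu-\nu).
\]
For admissible $\mu$ we have $\E\,\bv^\T\Lambda\bv=\beta_3$. Hence
Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:expand}
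 \Phi(\mu)\leq\E K=\beta_3-\E D+Q(\mu).
\end{equation}
We shall bound $Q(\mu)$ by the mean of a function $U$, and then prove
$U\leq D$ pointwise. Set
\[
\begin{gathered}
 \psi=(z-z_0)(1-z),\qquad \sigma=(z-z_0)^2(1-z),\qquad
 L=f_0+(r_1-f_0)\omega,\\
 Z=(1-z\omega)^2(r-r_0)^2+(z\omega)^2(r-r_1)^2,\\
 \boldsymbol\phi=\begin{pmatrix}L-f\\ \psi\\ \omega-\chi\end{pmatrix},
 \qquad
 H=\frac1{1000}\begin{pmatrix}636&-86&-4\\-86&287&-31\\-4&-31&19\end{pmatrix},
\end{gathered}
\]
and
\[
 U=0.575(1-z^2)(1-r/r_0)^2+\boldsymbol\phi^\T H\boldsymbol\phi
   +0.01Z+0.022f\sigma.
\]
The matrix $H$ is positive definite, so $U\geq0$ when $f\geq0$. The
functions $\boldsymbol\phi$, $Z$ and $\sigma$ vanish on the support of
$\nu$.

\begin{lemma}\label{lem:second}
If $\mu$ is admissible and $\Phi(\mu)\geq1.281$, then $Q(\mu)\leq\E U$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $c_0(\E r)^2\geq1.281-c_1-c_2$, so $\E r\geq1.64$.
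Since $\E_\nu r\approx1.7193$ and $\E_\nu f\approx0.9882$,
\begin{equation}\label{eq:apriori}
 \delta[r]\geq-0.08,\qquad \delta[f]\leq0.012.
\end{equation}
We use $\delta[\by]=\mathbf0$ and $\delta[\bv\bv^\T]=0$ repeatedly.

Consider first the part $rr'P(x)$ of $K$. If $\vartheta$ is the angle
between $\bw$ and $\bw'$, then
\[
\begin{aligned}
 g_3(x)={}&\tfrac52g_3(z)g_3(z')
 +\tfrac{15}4\bigl(z^2-\tfrac15\bigr)\bigl(z'^2-\tfrac15\bigr)\bw\cdot\bw'\\
 &+\tfrac32zz'|\bw|^2|\bw'|^2\cos2\vartheta
 +\tfrac14|\bw|^3|\bw'|^3\cos3\vartheta.
\end{aligned}
\]
Each summand is a positive semidefinite kernel, as is $g_4(x)$. Put
$g=z^2-\frac35$, and note that $rg_3(z)=gf$ and
$\delta[(z^2-\frac15)\by]=\delta[g\by]$. The contribution of $rr'P(x)$
to $Q(\mu)$ is thus at most
\[
 c_0\delta[r]^2+c_1|\delta[\bv]|^2+c_2|\delta[z\bv]|^2
 +c_2\|\delta[\bw\bv^\T]\|_F^2-\tfrac52c_3|\delta[g\bv]|^2.
\]

The correction term of $K$ contributes $2\ell_1|\delta[\chi\bv]|^2+Q_1$,
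where
\[
 Q_1=-2\ell_0\delta[r\chi]^2+2\ell_0\delta[r]\,\delta[r\chi^2]
 -2\ell_1\delta[f]\,\delta[f\chi^2].
\]
We have $\delta[r\chi^2]=\delta[r\chi]-N_1$ and
$\delta[f\chi^2]=\delta[r\chi]-N_2$, with $N_1=\E\,r\chi(1-\chi)$ and
$N_2=\E\,r\chi(1-z\chi)$. Since
$1-z\chi\leq2(1-z\omega)\leq6.004(1-z)$, it follows that
$0\leq N_1\leq N_2\leq24.1\,\E f\sigma$. Maximizing over
$\delta[r\chi]$ and using \eqref{eq:apriori}, we find
\[
\begin{aligned}
 Q_1&\leq\frac{(\ell_0\delta[r]-\ell_1\delta[f])^2}{2\ell_0}
 +(0.16\ell_0+0.024\ell_1)N_2\\
 &\leq2\ell_0\delta[r]^2+\frac{2\ell_1^2}{3\ell_0}\delta[f]^2
 +0.022\,\E f\sigma.
\end{aligned}
\]
Altogether,
\begin{equation}\label{eq:Q}
 Q(\mu)\leq0.116\,\delta[r]^2+0.575\|\delta[\bw\bv^\T]\|_F^2+Q_2
 +0.022\,\E f\sigma,
\end{equation}
where
\[
 Q_2=0.431|\delta[\bv]|^2+0.575|\delta[z\bv]|^2
 +0.0172|\delta[\chi\bv]|^2-0.461|\delta[g\bv]|^2.
\]
We estimate the first three terms of \eqref{eq:Q} in turn.

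Put $Y=(r-r_0)^2+(r-r_1)^2$. We have
$(r_0+r_1)\delta[r]=-\E(r-r_0)(r-r_1)$, and Cauchy--Schwarz gives
$(r-r_0)^2(r-r_1)^2\leq YZ$. Moreover,
$\E Y=6+r_0^2+r_1^2-2(r_0+r_1)\E r<0.78$. Hence
\[
 0.116\,\delta[r]^2\leq\frac{0.116\cdot0.78}{(r_0+r_1)^2}\,\E Z
 \leq0.01\,\E Z.
\]

Next, $(1-r/r_0)\bw$ vanishes on the support of $\nu$, and
$\delta[r\bw\bv^\T]=0$. By \eqref{eq:bessel},
\[
 \|\delta[\bw\bv^\T]\|_F^2=\|\E(1-r/r_0)\bw\bv^\T\|_F^2
 \leq\E(1-z^2)(1-r/r_0)^2.
\]

Finally, put $\mathbf a_i=\E\,\phi_i\bv=\delta[\phi_i\bv]$ for
$i=1,2,3$, and note that $\mathbf a_1=\delta[L\bv]$. Put also
$\mathbf b=\delta[(\psi+g)\bv]$. The functions $L$ and $\psi+g$ form a
basis of the affine functions of $z$. Expanding $1$, $z$ and $\omega$
in this basis gives
\[
\begin{aligned}
 \delta[\bv]&\approx0.91602\,\mathbf a_1-0.46982\,\mathbf b,&
 \delta[z\bv]&\approx0.67182\,\mathbf a_1+0.32190\,\mathbf b,\\
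 \delta[\chi\bv]&\approx0.42719\,\mathbf a_1+1.11501\,\mathbf b-\mathbf a_3,&
 \delta[g\bv]&=\mathbf b-\mathbf a_2.
\end{aligned}
\]
The coefficient of $|\mathbf b|^2$ in $Q_2$ is $\approx-0.2849$.
Maximizing over $\mathbf b$ gives
$Q_2\leq\sum_{i,j}H^0_{ij}\,\mathbf a_i\cdot\mathbf a_j$, where
\[
 H^0\approx\begin{pmatrix}
 0.63415&-0.08568&-0.00378\\
 -0.08568&0.28495&-0.03103\\
 -0.00378&-0.03103&0.01849\end{pmatrix}.
\]
The matrix $H-H^0$ is diagonally dominant with positive diagonal.
Applying \eqref{eq:bessel} to the coordinates of
$H^{1/2}\boldsymbol\phi$, we conclude that
\[
 Q_2\leq\sum_{i,j}H_{ij}\,\mathbf a_i\cdot\mathbf a_j
 \leq\E\,\boldsymbol\phi^\T H\boldsymbol\phi.\qedhere
\]
\end{proof}

It remains to compare $U$ with $D$. Put
$\xi=r-r_0-(r_1-r_0)\omega$, which also vanishes on the support of
$\nu$. In the following proof the zeros are factored out exactly, and
numerical values enter only in strict inequalities.

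\begin{lemma}\label{lem:pointwise}
If $f\geq0$, then $D-U\geq0.03(\xi^2+\sigma)$.
\end{lemma}

\begin{proof}
A trigonometric polynomial of degree at most four has the same mean
over a regular pentagon as over the circle. By the product formula,
\[
 D=\beta_3+r^2\bigl(\alpha_2+(\alpha_1-\alpha_2)z^2\bigr)-2rh(z),
\]
where
\[
\begin{aligned}
 h(z)&=(1-s)r_1\bigl(P(z)-(1-\chi)^2\ell(z)\bigr)
       +sr_0\bigl(\overline P(z)-\chi^2\ell(z_0z)\bigr),\\
 \overline P(z)&=c_0+c_1z_0z
 +c_2\Bigl(z_0^2z^2+\frac{(1-z_0^2)(1-z^2)}2\Bigr)
 -\sum_{j=3}^4\frac{c_jg_j(z_0)g_j(z)}{g_j(1)}.
\end{aligned}
\]
Expanding,
\[
\begin{aligned}
 h(z)\approx{}&0.501487+0.367381z+0.045815z^2-0.022085z^3\\
 &+0.280161z^4-0.436977z^5+0.388449z^6-0.136002z^7.
\end{aligned}
\]

Thus $D$ and $U$ are polynomials in $(r,z)$, quadratic in $r$. By
Lemma~\ref{lem:kernel} and \eqref{eq:stationary},
\[
 D(\bv)\leq(\bv-\bq_i)^\T\Lambda(\bv-\bq_i)\qquad(f\geq0),
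\]
with equality at $\bv=\bq_i$. Hence $D$, $\partial_rD$ and
$\partial_zD$ vanish at $(r,z)=(r_0,z_0)$, while $D$ and $\partial_rD$
vanish at $(r_1,1)$. The same is true of each summand of $U$. After the
substitution $r=\xi+r_0+(r_1-r_0)\omega$, we therefore have exact
identities
\[
 D=D_2\xi^2+2D_1\psi\xi+D_0\sigma,\qquad
 D-U=R_2\xi^2+2R_1\psi\xi+R_0\sigma,
\]
in which the $D_i$ and $R_i$ are polynomials in $z$. Polynomial
division gives their coefficients, to within $10^{-4}$:
\[
\begin{array}{c|rrrrrr}
 &1&z&z^2&z^3&z^4&z^5\\ \hline
 D_2&0.2598&0&0.5023&0&0&0\\
 D_1&-0.2180&0.6275&0.0495&-0.0923&0.1844&-0.1360\\
 D_0&1.4345&-0.6465&-0.2284&0.6186&-0.8844&0.2866\\ \hline
 R_2&0.0768&-0.0200&0.0592&0.0802&-0.0801&0\\
 R_1&-0.0252&0.0828&0.0436&-0.1767&0.1844&-0.1360\\
 R_0&0.0882&0.1295&-0.4646&1.0126&-0.8844&0.2866
\end{array}
\]
In the Bernstein basis $\binom5jz^j(1-z)^{5-j}$, the coefficients are
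as follows, to within $10^{-3}$:
\[
\begin{array}{c|rrrrrr}
 j&0&1&2&3&4&5\\ \hline
 R_2&0.077&0.073&0.075&0.091&0.112&0.116\\
 R_1&-0.025&-0.009&0.012&0.020&0.033&-0.027\\
 R_0&0.088&0.114&0.094&0.128&0.141&0.168
\end{array}
\]
On $[0,1]$, each value of a polynomial is a convex combination of its
Bernstein coefficients. So $R_2>0.07$, $|R_1|<0.04$ and $R_0>0.08$
there. Since $\psi^2\leq\sigma$,
\[
 D-U\geq0.07\xi^2-0.04(\xi^2+\psi^2)+0.08\sigma
 \geq0.03(\xi^2+\sigma).\qedhere
\]
\end{proof}

The three lemmas combine to give the sharp inequality in a stable form.

\begin{proposition}\label{prop:three}
If $\mu$ is an admissible measure on $\R^3$ with $\Phi(\mu)\geq1.281$,
then
\begin{equation}\label{eq:stable}
 \Phi(\mu)\leq\beta_3-0.03\,\E(\xi^2+\sigma).
\end{equation}
In particular, $\Phi(\mu)\leq\beta_3$ for every admissible $\mu$, with
equality only if $\mu$ is obtained from $\nu$ by a rotation about the
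first axis.
\end{proposition}

\begin{proof}
Inequality \eqref{eq:stable} follows from \eqref{eq:expand} and
Lemmas~\ref{lem:second} and~\ref{lem:pointwise}. Suppose that
$\Phi(\mu)=\beta_3$. Then $\mu$ is supported on the set
$\{\xi=\sigma=0\}$, which consists of $\bq_0$ and the circle
$\{r=r_0,\ z=z_0\}$. Equality also holds in \eqref{eq:expand}. On the
circle $K=rr'P(x)$, so any two support points there have
$x\in\{1,a,b\}$. They therefore lie on one regular pentagon.

The condition $\E|\by|^2=2$ gives this pentagon total mass $s$. The
conditions $\E\by=\mathbf0$ and $\E\,\by\by^\T=I_2$ say that the
nonconstant Fourier coefficients of its five masses vanish. Hence each
mass is $s/5$.
\end{proof}

We can now return to graphs.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:main}}]
The bound \eqref{eq:main} follows from Lemma~\ref{lem:reduction} and
Propositions~\ref{prop:large} and~\ref{prop:three}. For $k=3$ it is
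strict, because an empirical measure has rational masses and $s$ is
irrational. Proposition~\ref{prop:integer} shows that $\tau_3=\beta_3$.

Let $k\geq7$ and suppose that $G$ attains equality. Take the vectors
$\bv_i=(f_i,\by_i)$ of Lemma~\ref{lem:reduction}. By
Proposition~\ref{prop:large}, $f_i=1$, and the $\by_i/\sqrt{k-1}$ are
unit vectors with inner products in $\{1,\frac1{t+1},-\frac1{t-1}\}$.
For fixed $i$ and uniformly random $j$, this inner product has mean $0$
and variance $1/(k-1)$. Its distribution is therefore
\eqref{eq:quadrature}. So there are exactly $N$ distinct vectors, each
occurring $n/N$ times.

Since $b<0<a$, the graph $G$ is a balanced clique blow-up of a regular
graph $G_0$ of order $N$. The Gram matrix of the $N$ unit vectors is a
linear combination of $B(G_0)$, $I$ and the all-ones matrix. It
annihilates the all-ones vector, and its only nonzero eigenvalue is
$N/(k-1)$. It follows that $B(G_0)$ has eigenvalues
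\[
 (1-d)N,\qquad \frac{dN}{t-1}\ \ (k-1\text{ times}),\qquad
 -\frac{t-1}2\ \ (N-k\text{ times}).
\]
Thus $G_0$ is strongly regular, with parameters $(27,16,10,8)$ for
$k=7$ and $(275,162,105,81)$ for $k=23$. The only graphs with these
parameters are the Schl\"afli graph and the complement of the
McLaughlin graph \cite{Seidel1968,GoethalsSeidel1975}.

Conversely, their balanced clique blow-ups satisfy
$S_7+7=(17+6\cdot5)n/27=\beta_7n$ and
$S_{23}+23=(163+22\cdot28)n/275=\beta_{23}n$, respectively.
\end{proof}

Stability controls all but $o(n)$ vertices of a maximizer of $S_3$. To
control every vertex, we use a discrete version of the ellipse equation
of \cite{KumarEtAl2026}.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:wheel}}]
Consider any sequence of maximizers $G$ of $S_3$ with orders
$n\to\infty$. By Proposition~\ref{prop:integer}, it suffices to find a
subsequence consisting of clique blow-ups of $W$ whose proportions tend
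to $\mathbf p^\star$. Let $\bv_i$, $\mu_n$ and $\Lambda_n=\Lambda_G$ be
given by Lemma~\ref{lem:reduction}, and put $B=B(G)$.

Since $\Phi(\mu_n)\to\beta_3$, inequality \eqref{eq:stable} gives
$\E_{\mu_n}(\xi^2+\sigma)\to0$. As $r-\xi$ is bounded, $r^2$ is
uniformly integrable. A subsequence of $(\mu_n)$ therefore converges
weakly, together with its second moments, to an admissible measure with
$\Phi=\beta_3$. By Proposition~\ref{prop:three}, we may rotate so that
the limit is $\nu$. No two of the $\bq_j$ are orthogonal, so the
adjacency rule gives
\[
 \Lambda_n=\frac1{n^2}\sum_{i,j}B_{ij}\bv_i\bv_j^\T\longrightarrow\Lambda.
\]
Since $|\Lambda_n\bv_i|\leq\E_{\mu_n}r\leq\sqrt3$, the vectors $\bv_i$
are uniformly bounded.

Fix $i\neq j$. Form $G'$ by replacing vertex $i$ with an adjacent twin
of $j$, and assign $\bv_j$ to the new vertex. Put
$\Delta=\bv_j\bv_j^\T-\bv_i\bv_i^\T$. The second moment matrix becomes
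$I+\Delta/n$. By the eigenvalue equations, the displayed sum becomes
$\Lambda'=\Lambda_n+(\Lambda_n\Delta+\Delta\Lambda_n)/n+O(n^{-2})$.
The maximality of $G$ and Ky Fan's principle give
\[
 \tr\Lambda_n\geq\frac{S_3(G')+3}n
 \geq\tr\bigl((I+\Delta/n)^{-1}\Lambda'\bigr)
 =\tr\Lambda_n+\frac1n\tr(\Lambda_n\Delta)+O(n^{-2}).
\]
Hence the numbers $\bv_i^\T\Lambda_n\bv_i$ differ from one another by
$O(1/n)$. Their mean is $\Phi(\mu_n)$. So, uniformly in $i$,
\[
 \frac1n\sum_j(\bv_i\cdot\bv_j)_+=\bv_i^\T\Lambda_n\bv_i=\beta_3+o(1).
\]

Let $\bv$ be any limit point of vertex vectors as $n\to\infty$. Then
$f\geq0$ and
$\bv^\T\Lambda\bv=\sum_jp_j^\star(\bv\cdot\bq_j)_+=\beta_3$. By
Lemmas~\ref{lem:pointwise} and~\ref{lem:kernel},
\[
 0.03(\xi^2+\sigma)\leq D(\bv)
 =2\sum_jp_j^\star\bigl((\bv\cdot\bq_j)_+-K(\bv,\bq_j)\bigr)\leq0.
\]
Thus either $\bv=\bq_0$, or $\bv$ lies on the circle through the rim
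vectors and has cosine $1$, $a$ or $b$ with each of them. In both cases
$\bv\in\{\bq_0,\ldots,\bq_5\}$.

Consequently, every $\bv_i$ is within $o(1)$ of some $\bq_j$, uniformly
in $i$. The sign pattern in Lemma~\ref{lem:nu} and the adjacency rule
show that, for large $n$ in the subsequence, $G$ is a clique blow-up of
$W$. Its proportions tend to $\mathbf p^\star$ because $\mu_n\to\nu$.
\end{proof}

\end{document}
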